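# Index-matched wide defect in a resonantly absorbing Bragg grating as a trap for polaritonic solitons of any velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capture of a polaritonic gap soliton by a wide defect in a resonantly absorbing Bragg grating is proved analytically. The defect is a microcavity filled with a linear dispersive dielectric whose refractive index, relative to the host, equals the inverse soliton velocity $\alpha$. The soliton enters it without reflection. Dispersion then stretches the pulse, and the gratings turn into linear mirrors. For every $\alpha>1$ the stored share of the energy tends to $(2/\pi)\arctan\sinh[(\pi/2)\sqrt{\alpha^2-1}]$ as the width $L$ and the number of reflections grow. This share is 78% at $\alpha=1.5$ and 99.9% at $\alpha=5$. Storage is established for $L^\theta$ reflections, with any $\theta<1/4$. The proof treats the full nonlinear Maxwell–Duffing equations and does not assume that the soliton is stable.

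---

Storage of a short optical pulse is a long-standing goal of photonics and polaritonics. A linear mirror that lets a pulse into a resonator lets it out just as easily. This difficulty can be met by control in time [1] or by nonlinearity [2]. Microstructured resonant media are attractive for the second approach, since they can be opaque to weak light and transparent to a solitary wave.

The resonantly absorbing Bragg grating (RABG), a periodic array of thin resonant films in a dielectric, is a medium of this kind [3–5]. For films of metallic nanoparticles, Gabitov, Korotkevich, Maimistov and McMahon derived the two-wave Maxwell–Duffing equations and found their exact solitary waves [6]. These waves are known as polaritonic gap solitons (PGSs).

Trapping of gap solitons by defects has been studied in resonant gratings [7] and in Kerr gratings [8–10]. In the Kerr case, a triplet of defects captures about two thirds of the energy of a soliton moving at half the speed of light [9]. Kazantseva and Maimistov [11] proposed a wide defect of the RABG as a microresonator for polaritons. In their simulations an empty microcavity retains only weak radiation, whereas a groove of reduced nanoparticle density can trap a very slow PGS entirely. This evidence is numerical, and it gives no law for the stored energy or the storage time.

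In this paper we obtain such a law, with a proof, for solitons of every velocity. The change made to the microcavity of [11] is to fill it with a linear dielectric of suitable index and dispersion. Impedance matching [1] and dispersive pulse stretching [12] are familiar ideas. What is new is that matching can be exact for the strongly nonlinear PGS, and that the subsequent nonlinear evolution can be controlled through an unbounded number of reflections.

The normalized model of the grating is [6,11]

$$
\begin{aligned}
i(\partial_\zeta+\partial_\tau)e_1+\delta e_1&=-\gamma p,\\
i(\partial_\zeta-\partial_\tau)e_2-\delta e_2&=\gamma p,\\
i\partial_\tau p+\Delta p+\mu|p|^2p&=-(e_1+e_2).
\end{aligned}\tag{1}
$$

Here $e_{1,2}$ are the forward and backward envelopes, $p$ is the polarization, and $\gamma$ is the relative density of nanoparticles. The soliton used in [11] corresponds to $\Delta=\delta$. We take this case, remove the common factor $e^{i\delta\tau}$, and scale $\mu$ to 1. In the regular grating, where $\gamma=1$, the fields $E=e_1+e_2$ and $H=e_1-e_2$ obey

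$$
E_\tau+H_\zeta=2ip,\qquad H_\tau+E_\zeta=0,\qquad p_\tau=i(|p|^2p+E).\tag{2}
$$

Weak light cannot propagate in the gap $|\omega|<\sqrt2$. The energy density is $\frac12(|E|^2+|H|^2)+|p|^2$, and the flux is $\operatorname{Re}E\bar H$.

The sample consists of two gratings, $-\ell<\zeta<0$ and $L<\zeta<L+\ell$, separated by a defect without nanoparticles. The defect is filled with a homogeneous lossless dielectric that has a Lorentz line at detuning $\nu$. Its field envelopes $a_{1,2}$ and polarizations $s_{1,2}$ satisfy

$$
(\partial_\tau+\partial_\zeta)a_1=i\nu s_1,\qquad
(\partial_\tau-\partial_\zeta)a_2=i\nu s_2,\qquad
\partial_\tau s_j=i\nu(a_j-s_j).\tag{3}
$$

Waves proportional to $e^{-i\omega\tau}$ have the wave number

$$
k(\omega)=\omega+\frac{\nu^2}{\nu-\omega},
$$

so that one transit takes a time close to $2L$. The energy density in the defect is $\sum_j(|a_j|^2+|s_j|^2)$, and its integral is denoted by $W_d(\tau)$. At $\zeta=0$ and $\zeta=L$ we impose

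$$
\sqrt\alpha\,E=a_1+a_2,\qquad H/\sqrt\alpha=a_1-a_2.\tag{4}
$$

These are the Fresnel conditions for a filler whose index is $\alpha$ times that of the host, with its faces at planes where a film would lie. They conserve the flux.

The PGS of velocity $1/\alpha$ [6] can be written as

$$
E_s=\frac{2\kappa^{3/2}}{f},\qquad H_s=\alpha E_s,\qquad p_s=-\frac{2\kappa^{1/2}\bar f}{f^2},\tag{5}
$$

where

$$
f=\cosh\xi-i\sinh\xi,\qquad \xi=\kappa(\tau-\alpha\zeta),\qquad \kappa^2=\frac2{\alpha^2-1}.
$$

It is checked by substitution, using $f'=-i\bar f$ and $f^2+\bar f^2=2$. Its energy is $W=2\pi\alpha\kappa^2$.

The ratio $H_s/E_s$ equals $\alpha$ at every instant. A wave leaving into an empty microcavity has $H=E$, so the soliton cannot enter such a cavity undisturbed. In contrast, (5) satisfies (4) exactly, with

$$
a_2=0,\qquad a_1=a(\tau):=\sqrt\alpha\,E_s(0,\tau).
$$

Thus a half-space of the filler accepts the whole soliton, with no reflected wave and no residual polarization. Since $f=\sqrt2\cosh(\xi-i\pi/4)$, the transform $\hat a=\int ae^{i\omega\tau}d\tau$ and the normalized spectrum are

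$$
\hat a=\pi\sqrt{2\alpha\kappa}\,\frac{e^{-\pi\omega/4\kappa}}{\cosh(\pi\omega/2\kappa)},\qquad
S=\frac{|\hat a|^2}{2\pi W}=\frac{e^{-\pi\omega/2\kappa}}{2\kappa\cosh^2(\pi\omega/2\kappa)}.\tag{6}
$$

The share of this spectrum that lies in the gap is

$$
\eta=\int_{-\sqrt2}^{\sqrt2}S\,d\omega=\frac2\pi\arctan\sinh\Big(\frac\pi2\sqrt{\alpha^2-1}\Big).\tag{7}
$$

As shown below, each grating has the linear transmittance

$$
T(\omega)=\frac{4\alpha\omega^2}{(\alpha+1)^2\omega^2+2[2+(\alpha^2-1)\omega^2]B^2},\tag{8}
$$

where $B=\sinh(\lambda\ell)/\lambda$ and $\lambda=\sqrt{2-\omega^2}$.

We launch the soliton through the outer face of the sample. All fields vanish at $\tau=-L$, and afterwards

$$
e_1(-\ell,\tau)=\tfrac12(1+\alpha)E_s(-\ell,\tau),\qquad e_2(L+\ell,\tau)=0.\tag{9}
$$

Outgoing light leaves freely. Solutions are understood along characteristics, with finite energy and bounded $p$.

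**Theorem.** *Fix $\alpha>1$ and $0<\theta<1/4$. Put $\nu=L^{1/4}$, $\ell=(\ln L)^2$ and $N=\lfloor L^\theta\rfloor+1$. For all sufficiently large $L$, problem (2)–(4), (9) has a unique solution up to $\tau=(2N+1)L$. For $n=0,\dots,N$,*

$$
\Big|\frac{W_d((2n+1)L)}{W}-\eta_n\Big|\le \frac{C(\ln L)^C}{L^{3/4}},\qquad
\eta_n=\int S\,(1-T)^n\,d\omega .\tag{10}
$$

*Between two successive instants of this sequence, $W_d/W$ lies between $\eta_{n+1}$ and $\eta_n$ with the same accuracy. Moreover,*

$$
-\frac{C}{(\ln L)^2}\le\eta_n-\eta\le\frac{C}{n+1}.\tag{11}
$$

*The constant $C$ depends only on $\alpha$ and $\theta$.*

The proof follows the pulse through its entrance, its linear reflections, and the nonlinear response that accumulates in the gratings. The last stage needs care. Although the stretched pulse is weak, $\int|p|^2d\tau$ at a grating face is not small during a reflection, so a direct Gronwall estimate would grow exponentially with $n$.

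We write $X\lesssim Y$ for $X\le C(\ln L)^CY$, and call a quantity *negligible* if it is $O(L^{-q})$ for every $q$. The square of $\|U\|$ is the energy of a state $U$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken over the two gratings. In each grating $x\in(0,\ell)$ is the distance from the defect. The sign of $H$ is reversed in the left one, so that both obey the same equations in $x$.

By the *linear system* we mean (2)–(4) without the cubic term and without light incident from outside. Its energy does not increase, and its signals travel no faster than 1. It also conserves $H-ip_x$ at every point, and the Sobolev inequality gives

$$
\|p\|_\infty\le C\big(\|U\|+\|H-ip_x\|_2\big).
$$

An error $h(\tau)$ in (4) can be moved into (3) by adding to $a_{1,2}$ multiples of $h$ times a fixed cutoff in $\zeta$. Hence negligible errors in the initial data and in (4), together with their first derivatives, have a negligible effect on $\|U\|$ and $\|p\|_\infty$ over the times considered. The same holds for errors exponentially small in $L$.

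We split the solution as

$$
U=U_s+U_l+u.
$$

Here $U_s$ is the soliton (5) in the left grating and zero elsewhere. The term $U_l$ solves the linear system with the source $a(\tau)$ added to the outgoing wave $a_1(0,\tau)$, and with $U_l(-L)=-U_s(-L)$. Its polarization in the gratings is denoted by $P$. Because of the exact matching, $U_s+U_l$ satisfies all interface and boundary conditions. The remainder $u$ therefore starts from zero and solves the linear system with the term $iF$ added to the equation for $p$, where

$$
F=|p|^2p-|p_s|^2p_s.\tag{12}
$$

We first describe the stretched pulse.

**Lemma 1.** *Let $I_m=[(m-\frac12)L,(m+\frac12)L]$ and $\Lambda=m\nu^3$, for $1\le m\le2N+1$.*

*(a) For $\tau\le L/2$ one has $\|P\|_\infty\le e^{-cL}$, with $c>0$.*

*(b) On $I_m$ one has $\|P\|_\infty\lesssim\Lambda^{-1/2}$ and $\int_{I_m}\|P\|_\infty^2d\tau\lesssim1$. At every point of the gratings, and over every subinterval of $I_m$,*

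$$
\Big|\int P\,d\tau\Big|\lesssim1,\qquad
\Big|\int P^2d\tau\Big|\lesssim\Lambda^{-1/2},\qquad
\Big|\int|P|^2P\,d\tau\Big|\lesssim\Lambda^{-1}.\tag{13}
$$

*(c) For $L/2\le\tau\le(2N+1)L$ the energy of $U_l$ in the gratings is $\lesssim\nu^{-3}$. At $\tau=(2n+1)L$ its energy in the defect is $W\eta_n$, up to a negligible error.*

*Proof.* The source emits only into the defect, where $a_1$ and $a_2$ are uncoupled. Light emitted after $\tau=-L/2$ therefore cannot affect either grating before $L/2$. The earlier emission and the initial data are exponentially small. This proves (a).

A monochromatic solution in a grating, with no light incident at $x=\ell$, is

$$
p=\psi,\quad E=-\omega\psi,\quad H=i\psi_x,\qquad
\psi=\cosh\lambda(\ell-x)-i\omega\frac{\sinh\lambda(\ell-x)}{\lambda}.
$$

By (4), the waves arriving from the defect and returning to it have amplitudes $-M_+/(2\sqrt\alpha)$ and $-M_-/(2\sqrt\alpha)$, where

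$$
M_\pm=(\alpha\pm1)\omega\cosh\lambda\ell-i(\alpha\omega^2\mp\lambda^2)B .
$$

A unit arriving wave thus produces the reflection $R=M_-/M_+$ and the polarization $Q=-2\sqrt\alpha\,\psi/M_+$. One finds that $|M_+|^2$ is the denominator of (8) and that $|M_+|^2-|M_-|^2=4\alpha\omega^2$. Consequently

$$
|R|^2=1-T\ge\Big(\frac{\alpha-1}{\alpha+1}\Big)^2 .
$$

For $|\omega|\le3\ell$, all $\omega$-derivatives of any fixed order of $\psi$, $\psi_x$ and $M_\pm$ are $\lesssim e^{\ell\operatorname{Re}\lambda}$. On the other hand, $|M_+|\ge ce^{\ell\operatorname{Re}\lambda}$. This follows from three bounds:

- $|M_+|\ge2B$ for $|\omega|\le1$;
- $|M_+|\ge2\cosh\lambda\ell$ for $1\le|\omega|\le\sqrt2$;
- $|M_+|\ge2|\omega|$ outside the gap.

Hence $Q$, $Q_x$ and $\arg R$ have derivatives $\lesssim1$. The derivatives of $T$ are $\lesssim|M_+|^{-2}\lesssim T+L^{-1}$. It follows that, uniformly in $j\le L$,

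$$
\big|\partial_\omega^q|R|^j\big|\lesssim(1+jT)^qe^{-jT/2}\lesssim1 .
$$

Let $\hat a_c=\chi(\omega/\ell)\hat a$, where $\chi$ is smooth, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. By (6), $a-a_c$ and its derivative are negligible. Form the sum of successive reflections. The $j$th departing wave has the spectrum $\hat a_cR^je^{ijLk}$, for $0\le j\le N$. The $j$th arriving wave has the spectrum $\hat a_cR^{j-1}e^{ijLk}$, and for $1\le j\le N$ it induces the polarization

$$
P_j=\int b\,e^{i(\Psi-\omega\tau)}d\omega,\qquad
b=\frac{\hat a_cQ|R|^{j-1}}{2\pi},\qquad \Psi=jLk+(j-1)\arg R .
$$

All derivatives of $b$ are $\lesssim1$. With $\Lambda=2j\nu^3$ and $|\omega|\le3\ell$, the form of $k$ gives

$$
|\Psi'-2jL|\lesssim\Lambda,\qquad \Psi''=(1+o(1))\Lambda,\qquad |\Psi^{(q)}|\lesssim\Lambda\quad(q\ge2).
$$

The time window $I'=\Psi'([-3\ell,3\ell])$ has length $\lesssim\Lambda\lesssim L^{\theta+3/4}$, and so it lies inside $I_{2j}$. Outside $I'$ we have $|\Psi'-\tau|\ge\Lambda$ on the support of $b$, and repeated integration by parts makes $P_j$ negligible.

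The same argument applies to the $j$th arriving and departing waves. It also shows that the whole sum is negligible at $\tau=-L$, and that the unanswered arrival number $N+1$ is negligible up to the end of $I_{2N+1}$. Therefore the sum differs negligibly from $U_l$, both in energy norm and in $\|P\|_\infty$.

Inside $I'$ we use van der Corput's estimate [13]. For a real phase with $|\phi''|\ge\Lambda_0$ on an interval,

$$
\Big|\int ge^{i\phi}\Big|\le C\Lambda_0^{-1/2}\Big(\sup|g|+\int|g'|\Big).\tag{14}
$$

It gives $|P_j|\lesssim\Lambda^{-1/2}$, and the same bound for the accompanying $E$ and $H$. This proves the first two bounds of (b) and the first statement of (c).

Define $\omega_*(\tau)$ by $\Psi'(\omega_*)=\tau$, and write $\Psi'(\omega)-\tau=(\omega-\omega_*)h$. Then $h\ge\Lambda/2$, and the $\omega$-derivatives of $h$ are $\lesssim\Lambda$. Integration by parts gives

$$
(i\partial_\tau-\omega_*)P_j=i\int(b/h)_\omega\,e^{i(\Psi-\omega\tau)}d\omega ,
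$$

which is $\lesssim\Lambda^{-3/2}$ by (14). Thus $P_j=De^{-i\vartheta}$, where $\vartheta'=\omega_*$ and

$$
|D|\lesssim\Lambda^{-1/2},\qquad |D_\tau|\lesssim\Lambda^{-3/2},\qquad \vartheta''=\frac1{\Psi''(\omega_*)}\ge\frac1{2\Lambda}.
$$

Applying (14) in the variable $\tau$ to $De^{-i\vartheta}$, $D^2e^{-2i\vartheta}$ and $|D|^2De^{-i\vartheta}$ gives (13).

Finally, the successive reflections are separated in time. Since $k$ is real, each arriving wave carries the same energy as the preceding departing one. By the flux balance, the energy in the defect at $(2n+1)L$ is that of the $n$th departing wave. By Parseval's identity this is $W\eta_n$, up to a negligible error. ∎

We next separate the remainder $u$ into a localized plasmonic part and a part that can radiate. Let $\Pi$ be the orthogonal projection onto the static states of the linear system given by

$$
E=0,\qquad H=\varphi,\qquad p=\varphi_x/2i,
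$$

where $\varphi\in H^1$ vanishes at all four grating faces and the defect is empty. The orthogonal complement is defined by $H=ip_x$, so it is invariant under the linear system. Write $u_0=\Pi u$ and $u_1=u-u_0$, and denote their polarizations by $w$ and $z$.

We identify a function $F$ with the state whose only nonzero component is $p=F$. Then $(1-\Pi)F$ has the polarization $GF$, where $G=2(2-\partial_x^2)^{-1}$ with Neumann conditions in each grating. The maximum principle and the elementary elliptic estimate give

$$
\|GF\|_\infty\le\|F\|_\infty,\qquad \|GF\|_\infty+\|(GF)_x\|_2\le C\|F\|_2 .
$$

We obtain

$$
\partial_\tau u_0=i\Pi F,\qquad w_\tau=i(1-G)F,\qquad \|w\|_2\le\|u_0\|,\qquad \|z\|_\infty\le C\|u_1\|.\tag{15}
$$

In particular,

$$
\|u\|+\|w\|_\infty+\|z\|_\infty\lesssim\int_{-L}^\tau\|F\|_\infty d\tau'.\tag{16}
$$

By the contraction principle, (16) yields a unique local solution, which continues as long as $\|p\|_\infty$ stays bounded.

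The radiating part spends little time in the gratings. We show this with a multiplier of Morawetz type [14].

**Lemma 2.** *Let $I$ be a time interval of length at most $L$ that begins at $\tau_1$, and let $\Phi^2=\int_I\|F\|_2^2d\tau$. Then*

$$
\sup_I\|u_1\|-\|u_1(\tau_1)\|\lesssim\Phi,\qquad
\Big(\int_I\|z\|_\infty^2d\tau\Big)^{1/2}\lesssim\|u_1(\tau_1)\|+\Phi .
$$

*Proof.* By density it suffices to treat smooth solutions. Let $E$ and $H=iz_x$ be the fields of $u_1$, and put $y=iE$ and $g=GF$. In each grating,

$$
z_\tau=y+ig,\qquad y_\tau=z_{xx}-2z .
$$

Set

$$
\sigma=\sup_I\|u_1\|,\qquad X^2=\int_I\big(\|y\|_2^2+\|z_x\|_2^2+\|z\|_2^2\big)d\tau .
$$

The energy balance gives

$$
\sigma^2\le\|u_1(\tau_1)\|^2+2\Phi X.\tag{17}
$$

Light cannot cross the defect in a time shorter than $L$. The energy inequality on a characteristic triangle therefore bounds the total flux arriving at the gratings during $I$ by $\|u_1(\tau_1)\|^2$. The energy balance of each grating then bounds the departing fluxes. Hence, at each of the four faces,

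$$
\int_I(|y|^2+|z_x|^2)\,d\tau\le C(\sigma^2+\Phi X).\tag{18}
$$

In each grating define

$$
J_1=\operatorname{Re}\int_0^\ell\bar y\,(xz_x+z/2)\,dx,\qquad J_2=\operatorname{Re}\int_0^\ell\bar yz\,dx .
$$

Both are $\lesssim\sigma^2$ in modulus. Integration by parts gives

$$
\begin{aligned}
J_1'={}&-\int|z_x|^2-\ell|z(\ell)|^2+\frac\ell2\big(|y(\ell)|^2+|z_x(\ell)|^2\big)\\
&+\frac12\big[\operatorname{Re}\bar zz_x\big]_0^\ell+\operatorname{Re}\int i\bar y\,(xg_x+g/2),\\
J_2'={}&\int\big(|y|^2-|z_x|^2-2|z|^2\big)+\big[\operatorname{Re}\bar zz_x\big]_0^\ell+\operatorname{Re}\int i\bar yg .
\end{aligned}
$$

Integrate over $I$, using (18) and $\int_I\|z\|_\infty^2d\tau\le CX^2$. The first identity controls $z_x$ and $z(\ell)$, and therefore also $z$. The second then controls $y$. The result is

$$
X^2\lesssim\sigma^2+\Phi X+X(\sigma^2+\Phi X)^{1/2},
$$

so that $X\lesssim\sigma+\Phi$. Substitution into (17) gives $\sigma-\|u_1(\tau_1)\|\lesssim\Phi$. Both claims follow. ∎

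*Proof of the theorem.* Consider first the entrance stage, $\tau\le L/2$. As long as $\|P+w+z\|_\infty\le L^{-1}$, Eq. (12) gives

$$
\|F\|_\infty\le C\big(\|p_s\|_\infty^2+L^{-2}\big)\|P+w+z\|_\infty .
$$

The soliton crosses the left grating in a time $\alpha\ell$, so $\int\|p_s\|_\infty^2d\tau\lesssim1$. By Lemma 1(a), (16) and Gronwall's inequality, the left side of (16) is at most $e^{-cL}\exp[C(\ln L)^C]$. This is negligible, whether or not the soliton is stable. After $\tau=L/2$ the soliton $U_s$ itself is negligible.

For the storage stage we use a continuity argument. Suppose that

$$
\|w\|_\infty+\|z\|_\infty\le L^{-1/2}\tag{19}
$$

from $L/2$ up to some time not exceeding $(2N+1)L$. All intervals $I_m$ below are truncated at that time. Since $\Lambda\le L$, Lemma 1 and (19) give $\|p\|_\infty\lesssim\Lambda^{-1/2}$ on $I_m$ and $\int_{I_m}\|p\|_\infty^2d\tau\lesssim1$. Therefore

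$$
\Big(\int_{I_m}\|F\|_2^2d\tau\Big)^{1/2}\lesssim\Lambda^{-1},\qquad
\int_{I_m}\|w_\tau\|_\infty d\tau\lesssim\Lambda^{-1/2}.\tag{20}
$$

The sum of $\Lambda^{-1}=(m\nu^3)^{-1}$ over $m$ is $\lesssim\nu^{-3}$. Applying Lemma 2 to the successive intervals, we get

$$
\|u_1\|+\|z\|_\infty\lesssim\nu^{-3},\qquad \Big(\int_{I_m}\|z\|_\infty^2d\tau\Big)^{1/2}\lesssim\nu^{-3}.\tag{21}
$$

It remains to bound the plasmonic part. Expand $F=Vw+F_1+F_2$, where

$$
V=2|P|^2+|w|^2,\qquad F_1=|P|^2P+2|w|^2P+\bar wP^2+w^2\bar P ,
$$

and $F_2$ collects the terms that contain $z$ or $p_s$. The coefficient $V$ is real, and $\int_{I_m}\|V\|_\infty d\tau\lesssim1$. Up to a negligible term, $|F_2|\le C(|P|^2+L^{-1})|z|$. By the Cauchy–Schwarz inequality and (21),

$$
\int_{I_m}\|F_2\|_\infty d\tau\lesssim\Lambda^{-1/2}\nu^{-3}\le\Lambda^{-1}.
$$

The term $F_1$ oscillates and can be averaged out. Let $\{g\}$ denote the time integral of $g$ from the beginning of $I_m$, and put

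$$
Y=\{|P|^2P\}+2|w|^2\{P\}+\bar w\{P^2\}+w^2\{\bar P\}.
$$

By (13) and (19), $\|Y\|_\infty\lesssim\Lambda^{-1}$ and $|Y_\tau-F_1|\lesssim\Lambda^{-1/2}|w_\tau|$. Define $\tilde u=u_0-i\Pi Y$, whose polarization is $\tilde w=w-i(1-G)Y$. Equation (15) becomes

$$
\tilde u_\tau=i\Pi(V\tilde w+\rho),\qquad \rho=iV(1-G)Y+F_1-Y_\tau+F_2 .
$$

The preceding estimates and (20) give $\int_{I_m}\|\rho\|_\infty d\tau\lesssim\Lambda^{-1}$.

Since $V$ is real, it drops out of the energy balance:

$$
\frac d{d\tau}\|\tilde u\|^2=2\operatorname{Re}\int i(V\tilde w+\rho)\,\overline{\tilde w}\,dx\le2\|\rho\|_2\|\tilde u\| .
$$

Thus $\|u_0\|$ increases by $\lesssim\Lambda^{-1}$ during $I_m$. Summing over $m$ gives $\|u_0\|\lesssim\nu^{-3}$, and hence also $\|\tilde w\|_2\lesssim\nu^{-3}$.

For the maximum norm we use

$$
\tilde w_\tau=iV\tilde w-iG(V\tilde w)+i(1-G)\rho .
$$

The first term only rotates the phase, and the second is bounded by $C\|V\|_\infty\|\tilde w\|_2$. Hence $\|w\|_\infty$ increases by $\lesssim\nu^{-3}$ on each interval. Together with (21), this gives

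$$
\|w\|_\infty+\|z\|_\infty\lesssim N\nu^{-3}\lesssim L^{\theta-3/4}.
$$

For $\theta<1/4$ and large $L$ this is strictly better than (19). The solution therefore exists, and obeys (19), up to $(2N+1)L$.

We have shown that $\|U-U_l\|\lesssim\nu^{-3}=L^{-3/4}$ for $\tau\ge L/2$. Lemma 1(c) now gives (10). After $L/2$ the total energy of the sample cannot increase, apart from a negligible input, and the gratings hold only $\lesssim L^{-3/4}$ of it. This proves the statement about intermediate times.

To obtain (11), consider first the part of the gap where $\lambda\ge1/\ln L$. There $B\ge L/4$, so $T\le CL^{-2}$ by (8). The rest of the gap has length $O((\ln L)^{-2})$, which gives the lower bound. Outside the gap $B^2\le1/(\omega^2-2)$, so $T\ge c\min(1,\omega^2-2)$. That region contributes at most $C/(n+1)$ to $\eta_n$, which gives the upper bound. ∎

The stored share thus converges to (7) when $L$ and $n\le L^\theta$ both tend to infinity. Its values are as follows.

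| $\alpha$ | 1.5 | 2 | 3 | 5 |
|---|---|---|---|---|
| soliton velocity | 0.67 | 0.5 | 0.33 | 0.2 |
| stored share $\eta$ | 0.782 | 0.916 | 0.985 | 0.9994 |

The values $\alpha=1.5$, $3$ and $5$ are those simulated in [11], where complete trapping was reported only for the last. For slow solitons the loss is exponentially small:

$$
1-\eta<\frac4\pi\exp\Big(-\frac\pi2\sqrt{\alpha^2-1}\Big).
$$

The nonlinearity is essential. With linear lossless mirrors, the same count of separated reflections would give the stored share $T(1-T)^n\le1/(n+1)$ at every frequency. The soliton removes the entrance factor $T$.

The result has definite limits. It concerns a filled microcavity, and it does not settle the dynamics of the grooves and stripes of [11]. The index is matched exactly to one soliton velocity, and losses are neglected, as in (1). The defect is much wider than the gratings, which in turn are much longer than the soliton. The required width has not been optimized, and storage beyond $L^\theta$ reflections is not claimed.

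In conclusion, an index-matched dispersive defect in the RABG admits a polaritonic gap soliton of any velocity without reflection. It then retains the part of the soliton spectrum that lies in the gap, for a number of transits that grows without bound with the width of the defect. The capture efficiency is given in closed form by (7), and the energy after each reflection by (10).

---

[1] M. Fleischhauer, S. F. Yelin, and M. D. Lukin, arXiv:quant-ph/9912022.

[2] A. Mojahed, K. L. Tsakmakidis, L. A. Bergman, and A. F. Vakakis, arXiv:2106.06814.

[3] B. I. Mantsyzov and R. N. Kuzmin, Sov. Phys. JETP **64**, 37 (1986).

[4] A. Kozhekin and G. Kurizki, Phys. Rev. Lett. **74**, 5020 (1995).

[5] G. Kurizki, A. E. Kozhekin, T. Opatrny, and B. A. Malomed, Prog. Opt. **42**, 93 (2001).

[6] I. R. Gabitov, A. O. Korotkevich, A. I. Maimistov, and J. B. McMahon, Appl. Phys. A **89**, 277 (2007); arXiv:nlin/0702049.

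[7] I. V. Mel'nikov, J. S. Aitchison, and B. I. Mantsyzov, Opt. Lett. **29**, 289 (2004).

[8] R. H. Goodman, R. E. Slusher, and M. I. Weinstein, J. Opt. Soc. Am. B **19**, 1635 (2002).

[9] P. Y. P. Chen, B. A. Malomed, and P. L. Chu, arXiv:nlin/0703049; see also Phys. Rev. E **71**, 066601 (2005).

[10] T. Mayteevarunyoo and B. A. Malomed, *Gap solitons attached to a gapless layer*, arXiv:1502.07056.

[11] E. V. Kazantseva and A. I. Maimistov, arXiv:0707.1114; see also Phys. Rev. A **79**, 033812 (2009).

[12] D. Strickland and G. Mourou, Opt. Commun. **56**, 219 (1985).

[13] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, §1.2.

[14] C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968).
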